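\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pron}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\OL}{\mathcal{OL}}

\begin{document}
\title{\large\bf A short proof of the Xu--Foss--Wang theorem on convolution roots\\ of long-tailed distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Foss and Wang found a family of distributions that are neither long-tailed nor generalised subexponential, although their higher convolution powers and their compound Poisson distributions have both properties. We give a short and self-contained proof of their theorem for the whole family. It rests on two estimates: the tail of a sum of three terms is at most a constant times the tail of a sum of two, and the mass of a unit interval can be bounded uniformly in the number of terms. The second estimate shows that random sums are long-tailed with no condition on the tail of the counting variable. One clause of the original theorem, that these random sums are not subexponential, is false as stated. We give a counterexample to it, and prove it under a second moment condition whose exponent cannot be lowered.
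\end{abstract}

\section{Introduction}

All distributions in this paper are concentrated on $[0,\infty)$. For a distribution $V$ we write $\ov V=1-V$ for its tail, $V(x,y]=V(y)-V(x)$, and $V^{*n}$ for its $n$-th convolution power, $V^{*0}$ being the unit mass at zero. Unspecified limits and the symbols $O$, $o$, $\sim$ refer to $x\to\infty$.

Suppose that $\ov V(x)>0$ for all $x$. Then $V$ is \emph{long-tailed} ($V\in\cL$) if $V(x-1,x]=o(\ov V(x))$, and \emph{subexponential} ($V\in\cS$) if $\ov{V^{*2}}(x)\sim2\ov V(x)$. It is \emph{generalised long-tailed} ($V\in\OL$) if $\ov V(x-y)=O(\ov V(x))$ for each $y>0$, and \emph{generalised subexponential} ($V\in\OS$) if
\[
C^*(V)=\limsup \ov{V^{*2}}(x)/\ov V(x)<\infty .
\]

Embrechts, Goldie and Veraverbeke \cite{EGV} showed that $V^{*n}\in\cS$ implies $V\in\cS$. Embrechts and Goldie \cite{EG} conjectured that the same is true of $\cL$, and Shimura and Watanabe \cite{SWb} found a counterexample. Xu, Foss and Wang \cite[Theorem 2.2]{XFW} then proved that the implication fails even for the class $\cL\cap\OS$, and that so do its versions for compound and infinitely divisible distributions. The later papers \cite{WCX,W,XWCY} quote this theorem and develop light-tailed analogues and positive results. We know of no other proof of it.

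The proof in \cite{XFW} estimates the density of $F^{*2}$, where $F$ is the counterexample, on several ranges. It then estimates a convolution integral for $F^{*4}$ on three ranges. The passage to other powers and to random sums uses the closure theorem \cite[Theorem 2.1]{XFW}, a concentration inequality, a lemma from \cite{Alb,LS}, the root theorem of \cite{EGV} and the lower limit theorem of \cite{DFK}.

The proof below needs none of these and cites no other result. We compare three summands with two by conditioning on the two smaller ones. We obtain long-tailedness for all powers and all random sums at once, by splitting the first large summand in two.

Section 2 states the theorem and compares it with the original. Section 3 contains the estimates, and Section 4 deduces the theorem. The Appendix, which that proof does not use, gives the counterexample to the false clause.

\section{Main result and discussion}

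We first recall the family from \cite[Definition 2.1]{XFW}.

\begin{defin}
Let $\alpha\in[1/2,1)$, $b>0$, $t\ge1$ and $r=1+1/\alpha$. Take $a>1$ with $a^r>2^{t+2}a$, and put $a_n=a^{r^n}$ for $n\ge0$. Let $\eta$ and $U$ be independent, with $U$ uniform on $(0,1)$ and $\PP(\eta=a_n)=Ca_n^{-\alpha}$, where $C$ normalises the sum to one. The family $\mathcal F_1(0)$ consists of the distributions $F$ of
\[
X=\eta Z,\qquad Z=(1+U^{1/b})^t .
\]
\end{defin}

Let $X_1,X_2,\ldots$ be independent copies of $X$, and $S_k=X_1+\dots+X_k$. For a counting variable $\tau$ independent of them, put $p_k=\PP(\tau=k)$. Then $S_\tau$ has distribution $F^{*\tau}=\sum_{k\ge0}p_kF^{*k}$.

\begin{thm}\label{main}
Let $F\in\mathcal F_1(0)$ and $\PP(\tau\ge2)>0$.

\noindent(1) $F\in\OL\setminus(\cL\cup\OS)$, while $F^{*n}\in(\cL\cap\OS)\setminus\cS$ for every $n\ge2$.

\noindent(2) $F^{*\tau}\in\cL$. If $\EE\tau^2<\infty$, then $F^{*\tau}\notin\cS$.

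\noindent(2a) If there are $\varepsilon\in(0,1)$ and $M\ge2$ such that
\begin{equation}\label{trunc}
\sum_{k\ge M}p_k\ov{F^{*k}}(x)\le\varepsilon\ov{F^{*\tau}}(x)\quad\text{for all }x\ge0,
\end{equation}
then $F^{*\tau}\in(\cL\cap\OS)\setminus\cS$.

\noindent(2b) If $\EE\tau<\infty$, then
\begin{equation}\label{lower}
\liminf\frac{\ov{F^{*\tau}}(x)}{\ov F(x)}=\EE\tau
\ge2\liminf\frac{\ov{F^{*\tau}}(x)}{\ov{F^{*2}}(x)}
\ge2\sum_{m\ge1}m(p_{2m}+p_{2m+1}),
\end{equation}
while $\limsup\ov{F^{*\tau}}(x)/\ov F(x)=\infty$. Put $\kappa=C^*(F^{*2})-1$. If
\begin{equation}\label{summ}
\sum_{m\ge1}(p_{2m-1}+p_{2m})(\kappa+\varepsilon_0)^m<\infty
\end{equation}
for some $\varepsilon_0>0$, then
\begin{equation}\label{upper}
\limsup\frac{\ov{F^{*\tau}}(x)}{\ov{F^{*2}}(x)}\le\sum_{m\ge1}m(p_{2m-1}+p_{2m})\kappa^{m-1}<\infty .
\end{equation}

\noindent(3) For each $\mu>0$, the compound Poisson distribution with L\'evy measure $\mu F$ is an infinitely divisible distribution in $(\cL\cap\OS)\setminus\cS$, although $F\notin\cL\cup\OS$.
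\end{thm}

Parts (1), (2a), (2b) and (3) contain the corresponding parts of \cite[Theorem 2.2]{XFW}. Part (2) of that theorem asserts that $F^{*\tau}\in\cL\setminus\cS$ whenever
\begin{equation}\label{orig}
\PP(\tau>sx)=o\big(x^{1/2}\ov{F^{*2}}(x)\big)\quad\text{for all }s>0 .
\end{equation}
Theorem \ref{main} gives $F^{*\tau}\in\cL$ without \eqref{orig}. The assertion $F^{*\tau}\notin\cS$, however, does not follow from \eqref{orig}.

\begin{pron}\label{counter}
Let $F\in\mathcal F_1(0)$ and $\PP(\tau\ge k)=k^{-\beta}$ for $k\ge1$, where $1<\beta<2$. Then $F^{*\tau}\in\cS$. For $\beta=3/2$, condition \eqref{orig} holds.
\end{pron}

\begin{remark}\rm
The clause in question is deduced in \cite{XFW} from the root theorem of \cite{EGV}, which does not cover heavy-tailed $\tau$. Our part (2) covers every light-tailed $\tau$. By Proposition \ref{counter}, its second moment cannot be replaced by a moment of lower order.
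\end{remark}

\begin{remark}\rm
Several ingredients of the proof have precedents. The relation $F(x-1,x]=o(\ov{F^{*2}}(x))$ appears in \cite[Theorem 2.1]{XFW} as a consequence of $F^{*2}\in\cL$. Watanabe \cite[Remark 1.1]{W} uses a relation of this form as a criterion for long-tailedness of infinitely divisible distributions in $\OS$. Comparison of the tails of successive powers in $\OS$ goes back to \cite{SWa}. The bounds behind \eqref{upper} are those of Yu and Wang \cite{YW}, and we reprove them by the usual recursion for Kesten's lemma. The equality in \eqref{lower} is a case of the results of \cite{DFK}. The simplification comes mainly from the proofs of Lemmas \ref{three} and \ref{local}.
\end{remark}

\section{Three tail estimates}

Put $T=2^t$ and $\psi(x)=\EE\min(X,x)$. By definition,
\[
a_{n+1}^{\alpha}=a_n^{1+\alpha},\qquad a_{n+1}>4Ta_n ,
\]
and $F$ is a continuous distribution carried by the blocks $[a_n,Ta_n]$. Since $\PP(Z\le z)=(z^{1/t}-1)^b$ on $[1,T]$, the density of $Z$ is positive and continuous on $(1,T]$. The letters $c$ and $K$ denote positive constants that may change from line to line. They may depend on $F$ and on the law of $\tau$, and any further dependence is shown by a subscript.

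\begin{lemma}\label{one}
(a) For $x>0$ we have $\ov F(x)\le Kx^{-\alpha}$ and $\psi(x)\le Kx^{1-\alpha}$. Also $\ov F(x)\ge Cx^{-1-\alpha}$ for $x\ge a_0$, and $\ov F(Ta_n)\le Ka_n^{-1-\alpha}$.

\noindent(b) If $F(3x/4,x]>0$, then $\ov F(x/2)\ge cx^{-\alpha}$, and hence $\ov{F^{*2}}(x)\ge c^2x^{-2\alpha}$.

\noindent(c) For all $\varepsilon>0$, $x>0$ and $y\ge0$,
\[
F(x,x+y]\le\varepsilon\ov F(x+y)+K_\varepsilon\,y\,x^{-1-\alpha}.
\]
\end{lemma}

\begin{proof}
(a) Comparison with a geometric series gives $\PP(\eta\ge x)\le Kx^{-\alpha}$. The upper bounds follow, since $X\le T\eta$, $\psi(x)=\int_0^x\ov F(y)\,dy$ and $\ov F(Ta_n)=\PP(\eta\ge a_{n+1})$. For $a_n\le x<a_{n+1}$ we have $\ov F(x)\ge\PP(\eta=a_{n+1})=Ca_n^{-1-\alpha}\ge Cx^{-1-\alpha}$.

(b) Some block meets $(3x/4,x]$, so $a_n\le x$ and $x/2<2Ta_n/3$ for some $n$. Hence $\ov F(x/2)\ge Ca_n^{-\alpha}\PP(Z>2T/3)\ge cx^{-\alpha}$. Finally, $\ov{F^{*2}}(x)\ge\ov F(x/2)^2$.

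(c) Choose $\delta>0$ with $\PP(Z\le1+2\delta)\le\varepsilon\PP(Z>1+2\delta)$. For $z>0$ and $h\ge0$,
\[
\PP(z<Z\le z+h)\le\varepsilon\PP(Z>z+h)+K_\varepsilon h\,\mathbf I(z<T).
\]
Indeed, the left side vanishes if $z\ge T$, and the first term on the right suffices if $z+h\le1+2\delta$. Otherwise the second term suffices, because either $h\ge\delta$, or $z>1+\delta$, where the density is bounded. Put $z=x/\eta$ and $h=y/\eta$, take expectations, and use
$\EE[\eta^{-1};\eta>x/T]\le(T/x)\PP(\eta>x/T)\le Kx^{-1-\alpha}$.
\end{proof}

We shall use the following observation twice. If $\ov V(x)=O(\ov W(x))$ and $\ov W>0$ everywhere, then a bound $\ov V\le K\ov W$ holds on the whole real line. Such a bound is preserved, with the same constant, when $V$ and $W$ are convolved with the same distribution.

\begin{lemma}\label{three}
$\ov{F^{*(k+1)}}(x)\le K\ov{F^{*k}}(x)$ for all $k\ge2$ and all real $x$.
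\end{lemma}

\begin{proof}
By the observation, it is enough to treat $k=2$ and $x\ge a_0$. By symmetry,
\[
\ov{F^{*3}}(x)\le3\ov F(x)+6\PP(A),\qquad A=\{X_3\le X_2\le X_1\le x<S_3\}.
\]
Put $\theta=0$ if $F(3x/4,x]>0$, and $\theta=x/8$ otherwise. Then $X_2>\theta$ a.s.\ on $A$, because in the second case $X_1\le3x/4$ a.s.\ on $A$. Moreover, on $A$,
\[
X_1>u:=\max(x/3,\;x-X_2-Y),\qquad\text{where }Y=\min(X_3,x).
\]
Lemma \ref{one}(c) with $\varepsilon=1$ gives
\[
\ov F(u)\le2\ov F(u+Y)+KYu^{-1-\alpha}\le2\ov F(x-X_2)+KYx^{-1-\alpha}.
\]
Since $Y$ is independent of $X_2$ and $\EE Y=\psi(x)\le Kx^{1-\alpha}$,
\[
\PP(A)\le\EE[\ov F(u);X_2>\theta]\le2\ov{F^{*2}}(x)+Kx^{-2\alpha}\ov F(\theta).
\]
If $\theta=0$, the last term is at most $K\ov{F^{*2}}(x)$ by Lemma \ref{one}(b). If $\theta=x/8$, it is at most $Kx^{-3\alpha}$. As $\alpha\ge1/2$, Lemma \ref{one}(a) gives $x^{-3\alpha}\le x^{-1-\alpha}\le K\ov F(x)\le K\ov{F^{*2}}(x)$.
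\end{proof}

\begin{lemma}\label{local}
For every $\varepsilon>0$ there is $q\in(0,1)$ such that
\[
F^{*k}(x-1,x]\le2\varepsilon\ov{F^{*(k+1)}}(x)+q^{x-1}\quad\text{for all }k\ge0\text{ and }x>1 .
\]
\end{lemma}

\begin{proof}
If $x\ge4$ and $F(x-1,x]>0$, then Lemma \ref{one}(c) and (b) give
$F(x-1,x]\le(\delta+K_\delta x^{\alpha-1})\ov{F^{*2}}(x)$ for every $\delta>0$. Thus $F(x-1,x]=o(\ov{F^{*2}}(x))$.

Choose $v=a_j$, with $j\ge1$, so that $F(u-1,u]\le\varepsilon\ov{F^{*2}}(u)$ for all $u>v$. Since $F$ has no mass in $(v/2,v]$, the event $X_1+X_2>v$ forces $\max(X_1,X_2)>v$ a.s. Hence, for every real $u$,
\begin{equation}\label{split}
\PP(X_1>v,\ u-1<X_1\le u)\le\varepsilon\PP\big(\max(X_1,X_2)>v,\ X_1+X_2>u\big),
\end{equation}
the left side being zero when $u\le v$.

Let $\nu=\min\{i:X_i>v\}$, and fix $1\le i\le k$. Condition on the $k-1$ summands of $S_k$ other than $X_i$, and apply \eqref{split} with $u$ equal to $x$ minus their sum. This replaces $X_i$ by two independent summands, which we place in positions $i$ and $i+1$. We obtain
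\[
\PP(\nu=i,\ x-1<S_k\le x)\le\varepsilon\PP\big(\nu\in\{i,i+1\},\ S_{k+1}>x\big).
\]
The sum of the right sides over $i$ is at most $2\varepsilon\ov{F^{*(k+1)}}(x)$. The remaining event $\{\nu>k,\ x-1<S_k\le x\}$ is empty unless $kv>x-1$, and then its probability is at most $F(v)^k\le q^{x-1}$, where $q=F(v)^{1/v}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $H=F^{*\tau}$. By Lemma \ref{one}(a),
\begin{equation}\label{below}
\ov H(x)\ge\PP(\tau\ge2)\ov{F^{*2}}(x)\ge cx^{-1-\alpha}\quad\text{for }x\ge a_0 .
\end{equation}

\noindent{\bf Proof of (2).}
Lemma \ref{three} and \eqref{below} give
$\sum_kp_k\ov{F^{*(k+1)}}(x)\le\ov{F^{*2}}(x)+K\ov H(x)=O(\ov H(x))$.
Averaging Lemma \ref{local} over $k$, we get, for $x\ge a_0$,
\[
H(x-1,x]\le K\varepsilon\ov H(x)+q^{x-1}.
\]
The last term is $o(\ov H(x))$ by \eqref{below}, and $\varepsilon$ is arbitrary. So $H\in\cL$.

Now take $x=x_n=5Ta_n/4$. If $S_k>x$ and no summand exceeds $4x/5=Ta_n$, then
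\[
\sum_{i\ne j}\min(X_i,x)\min(X_j,x)=\sum_iX_i(S_k-X_i)>x^2/5 .
\]
By Markov's inequality and Lemma \ref{one}(a),
\begin{equation}\label{second}
\ov{F^{*k}}(x_n)\le k\ov F(Ta_n)+5k^2\psi(x_n)^2/x_n^2\le Kk^2x_n^{-2\alpha}.
\end{equation}
If $\EE\tau^2<\infty$, it follows that
\begin{equation}\label{small}
\ov H(x_n)\le Kx_n^{-2\alpha}.
\end{equation}
This bound excludes subexponentiality. Indeed, $3x_n/4<Ta_n<x_n$, so Lemma \ref{one}(b) gives $\ov H(x_n/2)\ge cx_n^{-\alpha}$. A sum of two terms exceeds $x$ if one of them does or if both lie in $(x/2,x]$. Thus
\[
\ov{H^{*2}}(x)\ge2\ov H(x)-\ov H(x)^2+\big(\ov H(x/2)-\ov H(x)\big)^2 ,
\]
and \eqref{small} yields $\liminf_n\ov{H^{*2}}(x_n)/\ov H(x_n)>2$. \hfill$\Box$

\medskip
\noindent{\bf Proof of (2a).}
We first show that
\begin{equation}\label{crit}
\ov H(x)=O(\ov{F^{*2}}(x))\quad\text{implies}\quad H\in(\cL\cap\OS)\setminus\cS .
\end{equation}
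We already know that $H\in\cL$. The observation before Lemma \ref{three} gives $\ov{H^{*2}}(x)=O(\ov{F^{*4}}(x))$, and this is $O(\ov H(x))$ by that lemma and \eqref{below}. So $H\in\OS$. Finally, \eqref{second} with $k=2$ gives \eqref{small}, so $H\notin\cS$.

Under \eqref{trunc} we have $(1-\varepsilon)\ov H(x)\le\ov{F^{*M}}(x)$. By Lemma \ref{three}, \eqref{crit} applies. \hfill$\Box$

\medskip
\noindent{\bf Proof of (1).}
The statement about $F^{*n}$ follows from Lemma \ref{three} and \eqref{crit} with $\tau\equiv n$. For fixed $y>0$, Lemma \ref{one}(c) and (a) give
$\ov F(x-y)\le2\ov F(x)+Ky(x-y)^{-1-\alpha}=O(\ov F(x))$, so $F\in\OL$.

At $x=Ta_n$ we have $\ov F(x)\le Ka_n^{-1-\alpha}$, whereas
\[
F(x-1,x]\ge Ca_n^{-\alpha}\PP(Z>T-1/a_n)\ge ca_n^{-1-\alpha},\qquad
\ov{F^{*2}}(x)\ge ca_n^{-2\alpha},
\]
the latter by Lemma \ref{one}(b). The first bound shows that $F\notin\cL$. Since $\alpha<1$, the second shows that $F\notin\OS$. \hfill$\Box$

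\medskip
\noindent{\bf Proof of (3).}
The distribution in question is $H=F^{*\tau}$ with $\tau$ Poisson of mean $\mu$. Iterating Lemma \ref{three} with a constant $K\ge1$ gives $\ov H(x)\le\EE[K^\tau]\,\ov{F^{*2}}(x)$, so \eqref{crit} applies. \hfill$\Box$

\medskip
\noindent{\bf Proof of (2b).}
The relation $\limsup\ov H(x)/\ov F(x)=\infty$ follows from \eqref{below} and $F\notin\OS$.

Any $V$ with unbounded support satisfies $\ov{V^{*m}}(x)\ge1-V(x)^m\sim m\ov V(x)$. With $V=F$, this gives the middle inequality in \eqref{lower} once the equality there is proved. By Fatou's lemma it also gives $\liminf\ov H(x)/\ov F(x)\ge\EE\tau$. With $V=F^{*2}$ and $\tau\ge2\lfloor\tau/2\rfloor$, Fatou's lemma gives the last inequality in \eqref{lower}.

To complete the equality, note that $\ov H(x)\le\EE\min(S_\tau,x)/x\le\EE\tau\cdot\psi(x)/x$. The tail $\ov F$ is constant on $[Ta_{n-1},a_n]$, and $\ov F(a_n)\ge Ca_n^{-\alpha}$. Since $a_{n-1}/a_n\to0$, Lemma \ref{one}(a) gives
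\[
\psi(a_n)\le a_n\ov F(a_n)+\psi(Ta_{n-1})\le a_n\ov F(a_n)+Ka_{n-1}^{1-\alpha}\sim a_n\ov F(a_n).
\]
Hence $\ov H(a_n)\le(\EE\tau+o(1))\ov F(a_n)$ as $n\to\infty$, which proves \eqref{lower}.

For \eqref{upper}, let $V=F^{*2}\in\cL\cap\OS$, and note that $\kappa\ge1$. Put $s_m(v)=\sup_{x\ge v}\ov{V^{*m}}(x)/\ov V(x)$ for $v>0$. For $x\ge v$,
\begin{equation}\label{kesten}
\ov{V^{*(m+1)}}(x)\le\ov V(x-v)+\int_{[0,x-v]}\ov{V^{*m}}(x-y)\,V(dy)
\le\ov V(x-v)+s_m(v)\big(\ov{V^{*2}}(x)-\ov V(x)\big).
\end{equation}
Divide by $\ov V(x)$. For a large fixed $v$ we get $s_{m+1}(v)\le K_v+(\kappa+\varepsilon_0)s_m(v)$, so $s_m(v)$ is at most a constant times $(\kappa+\varepsilon_0)^m$. Letting instead $x\to\infty$ and then $v\to\infty$, we find that $\ell_m=\limsup\ov{V^{*m}}(x)/\ov V(x)$ satisfies $\ell_{m+1}\le1+\kappa\ell_m$. As $\ell_1=1$, this gives $\ell_m\le m\kappa^{m-1}$. Now
\[
\ov H(x)\le\sum_{m\ge1}(p_{2m-1}+p_{2m})\ov{V^{*m}}(x),
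\]
and \eqref{summ} allows us to apply the reverse Fatou lemma. The series in \eqref{upper} converges by comparison with \eqref{summ}. \hfill$\Box$

\section{Appendix: proof of Proposition \ref{counter}}

For $\beta=3/2$, condition \eqref{orig} holds because $x^{1/2}\ov{F^{*2}}(x)\ge Cx^{-1/2-\alpha}$ for $x\ge a_0$ and $\alpha<1$. Now let $\beta\in(1,2)$, $g(k)=k^{-\beta}$ and $H=F^{*\tau}$. Since $\tau\ge1$, we have $\ov F\le\ov H$. We first show that, for each fixed $k$,
\begin{equation}\label{linear}
\ov{F^{*k}}(x)=k\ov F(x)+o(\ov H(x)).
\end{equation}
As $1-F(x)^k\sim k\ov F(x)$, it suffices to prove that $R(x)=\PP(\max_{i\le k}X_i\le x<S_k)$ is $o(\ov H(x))$. This probability vanishes for $kTa_n\le x<a_{n+1}$, so let $a_n\le x<kTa_n$.

On the event defining $R(x)$, the largest summand lies in $(x-Y,x]$, where $Y$ is the minimum of $x-x/k$ and the sum of the other summands. Sum over the $k$ possible positions of the largest summand. For each fixed position $\EE Y\le k\psi(x)$, so Lemma \ref{one}(c) and (a) give
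\[
R(x)\le k\varepsilon\ov F(x)+K_{\varepsilon,k}\,x^{-2\alpha}.
\]
On the other hand, put $N=\lceil a_n^\alpha\rceil$. The number of $i\le N$ with $X_i\in[a_n,Ta_n]$ is binomial, and it converges in law to a Poisson variable of mean $C$. For large $n$ it therefore exceeds $kT$ with probability bounded away from zero. Hence $\ov H(x)\ge c_kg(N)\ge c_k'x^{-\alpha\beta}$. Since $\beta<2$ and $\varepsilon$ is arbitrary, \eqref{linear} follows.

Let $\tau'$ be an independent copy of $\tau$, and $g_2(k)=\PP(\tau+\tau'\ge k)$. Regular variation gives $g_2(k)\sim2g(k)$ as $k\to\infty$ \cite[Section VIII.8]{Fel}. Put $u_k(x)=\ov{F^{*k}}(x)-\ov{F^{*(k-1)}}(x)\ge0$. Then, for $x\ge0$,
\[
\ov H(x)=\sum_{k\ge1}g(k)u_k(x),\qquad\ov{H^{*2}}(x)=\sum_{k\ge1}g_2(k)u_k(x).
\]
Given $\varepsilon>0$, choose $M$ with $g_2(k)\le(2+\varepsilon)g(k)$ for $k>M$. By \eqref{linear}, $u_k(x)=\ov F(x)+o(\ov H(x))$ for each $k\le M$. Thus
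\[
\ov{H^{*2}}(x)-2\ov H(x)\le\ov F(x)\sum_{k=1}^M\big(g_2(k)-2g(k)\big)+(\varepsilon+o(1))\ov H(x).
\]
The sum equals $\EE\min(\tau+\tau',M)-2\EE\min(\tau,M)\le0$. So $C^*(H)\le2$. The lower limit of $\ov{H^{*2}}(x)/\ov H(x)$ is always at least $2$, and therefore $H\in\cS$. \hfill$\Box$

\end{document}
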